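# Truthful and Stable, but Only One Lot: Mechanism Design for Combinatorial Walrasian Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Every combinatorial market has anonymous bundle prices at which all bidders receive a favorite set and at least half of the optimal welfare is realized. Such an outcome is called a *combinatorial Walrasian equilibrium*. Finding it requires the true valuations, and it has been open how much welfare survives when the valuations must be elicited truthfully. We show that, with $n$ bidders and $m$ items, the optimal approximation ratio is exactly $\min\{n,m\}$. Thus nothing improves on selling all items as one lot in a second-price auction. The lower bound holds for randomized mechanisms that are truthful in expectation, with unlimited computation, and already for identical items with decreasing marginal values. We also show that if each bidder wants at most $c$ units, where $c$ divides $m$ and $n\ge m$, the optimal ratio is exactly $c$. Both results rest on one observation: bidders with identical reports cannot lose utility when their valuations rise together.

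## 1 Introduction

A seller with many items usually wants an outcome that is *stable*: prices are the same for everyone, and nobody would rather buy something else. She also wants the auction to be *truthful*, since stability for misreported valuations means little. For unit-demand bidders the two goals agree. The minimum Walrasian prices are the VCG payments, so one auction is truthful, stable and efficient (Leonard 1983; Demange and Gale 1985).

For richer valuations, stable item prices may not support any good allocation. Feldman, Gravin and Lucier (2016) overcame this by letting the seller group the items into bundles and leave some bundles unsold. They proved that the resulting combinatorial Walrasian equilibrium (CWE) can always achieve half of the optimal welfare, and that no guarantee above two thirds is possible. Truthfulness alone costs no welfare, by the VCG mechanism.

However, the CWE construction takes the valuations as given, and VCG payments need not be stable. This leaves a basic question: *how much welfare can a truthful mechanism guarantee if it must output a CWE?* Full efficiency is known to be impossible (Feldman and Lai 2012), but that argument starts from the uniqueness of VCG payments. It does not apply to approximate mechanisms, which may choose the bundles from the reports, withhold items, and randomize. To our knowledge, the best bounds on the ratio were the lower bound $3/2$, which ignores incentives, and the upper bound $\min\{n,m\}$, which comes from selling everything as one lot.

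In this work, we show that the upper bound is the exact answer. We study bidders who submit the same report. Stability gives them a common utility. We prove that this utility cannot decrease when their common valuation increases, although truthfulness restricts only one bidder at a time. Two identical *additive* bidders must have utility zero, because otherwise each would buy the other's package as well. So two identical bidders have utility zero at every smaller valuation too. It follows that each bidder pays at least every rival's value for what she receives. In particular, of many similar bidders who each want one item, only the highest is served.

Our contribution has two parts. First, we determine the optimal ratio for every class of valuations that contains identical items with decreasing marginal values (Theorem 3). This covers gross substitutes, submodular, XOS, subadditive and general monotone valuations. Second, we show how the loss depends on demand. For identical items it grows linearly with the number of units a bidder may want, starting from no loss at unit demand (Theorem 4).

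## 2 The Model

There are $n\ge2$ bidders and a set $M$ of $m\ge2$ items. We write $\mu=\min\{n,m\}$. Bidder $i$ has a private valuation $v_i:2^M\to\mathbb R_{\ge0}$ from a common domain $D$. Valuations are monotone, satisfy $v_i(\emptyset)=0$, and utilities are quasi-linear. We write $v\le w$ if $v(S)\le w(S)$ for all $S$.

For an integer $1\le c\le m$, let $D_c$ contain the valuations that depend only on $|S|$, have non-increasing marginal values, and are constant for $|S|\ge c$. Thus $D_m$ is the standard multi-unit domain. Every $D_c$ is convex and closed under positive scaling. It contains the unit-demand valuations $u_\theta$, $\theta\ge0$, given by $u_\theta(S)=\theta$ for all $S\neq\emptyset$.

**Definition 1 (Combinatorial Walrasian Equilibrium, CWE).** A CWE consists of a partition of $M$ into bundles, a price for each bundle, and disjoint sets of bundles for the bidders. Each bidder pays the total price of her set, and this set maximizes her value minus price among all sets of bundles. Bundles may remain unsold.

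A mechanism maps each profile of reports $\mathbf v\in D^n$ to random disjoint sets $S_1,\dots,S_n$ and random payments. Let $p_i$ be the expected payment of bidder $i$, assumed finite, and let
$$U_i(\mathbf v)=\mathbb E[v_i(S_i)]-p_i .$$
The mechanism has *approximation ratio* $\rho$ if, at every profile, $\sum_i\mathbb E[v_i(S_i)]$ is at least $1/\rho$ times the optimal welfare.

**Definition 2 (Truthfulness).** A mechanism is truthful if, whatever the others report, every bidder maximizes her expected utility by reporting her valuation.

This includes deterministic and universally truthful mechanisms. Our lower bounds need much less than a CWE.

**Definition 3 (Stability).** A mechanism is stable if, at every profile and for all $i\ne j$,
$$U_i\ge0, \tag{IR}$$
$$U_i\ge \mathbb E[v_i(S_j)]-p_j, \tag{Swap}$$
$$U_i\ge \mathbb E[v_i(S_i\cup S_j)]-p_i-p_j. \tag{Merge}$$

In words, a bidder does not want to leave, to take a rival's package instead of her own, or to take it in addition to her own. A mechanism that always outputs a CWE is stable, since it satisfies all three conditions in every realization. Condition (Merge) for bidder $j$ can be rewritten as
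$$p_i\ \ge\ \mathbb E\big[v_j(S_i\cup S_j)-v_j(S_j)\big]\ \ge\ 0. \tag{1}$$

## 3 Warming Up: Fixed Lots

We begin with a version of the Vickrey (1961) auction. Suppose there are $k$ disjoint nonempty lots $L_1,\dots,L_k\subseteq M$ such that $v(L_\ell)=v(M)$ for every $\ell$ and every $v\in D$. Any domain admits the single lot $M$. The domain $D_c$ admits $k=\lfloor m/c\rfloor$ lots of size $c$.

**Mechanism 1 (LOT).**

- **Allocation:** Rank the bidders by $v_i(M)$, breaking ties by index. Give one lot to each of the first $\min\{k,n\}$ bidders.
- **Payment:** Price every lot at the $(k+1)$th highest value $v_i(M)$, or at $0$ if $n\le k$. Any remaining items form one unsold bundle, priced above $\max_i v_i(M)$.

**Theorem 1.** *LOT is truthful, always outputs a CWE, and has approximation ratio at most $\max\{1,\mu/k\}$.*

*Proof.* Each bidder faces a threshold price that does not depend on her report, so LOT is truthful. One lot already gives her the value $v_i(M)$, so her best choice is one lot or nothing. Winners have value at least the price and losers at most the price, so the outcome is a CWE.

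An optimal allocation gives nonempty sets to at most $\mu$ bidders. Its welfare is therefore at most the sum of the $\mu$ highest values $v_i(M)$. LOT obtains the $\min\{k,\mu\}$ highest of them. ∎

The next example shows why the obvious improvements fail.

**Example 1.** There are two identical items. Bidder 1 has marginal values $(4,3)$ and bidder 2 has $(4,0)$.

- VCG gives each bidder one item and charges $0$ and $3$, so bidder 2 prefers the package of bidder 1.
- The lowest market-clearing item price, $3$, is stable. But bidder 1 can lower it to $0$ by reporting $(4,0)$.
- LOT is truthful and stable. But it serves only one bidder, even when both report $(4,0)$.

## 4 Arbitrary Mechanisms

Throughout this section, we fix a truthful and stable mechanism.

### 4.1 Bidders with Identical Reports

Suppose that all bidders in a set $A$ report the same valuation $v$. By (Swap), they have the same utility, which we denote by $g_A(v)$. This number also depends on the reports outside $A$, which will be fixed in each use.

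**Definition 4 (Path).** A path is a family $v^t=v^1+(t-1)e$ of valuations in $D$, indexed by $t\in[1,\beta]$, where $e(S)\ge0$ for all $S$. We write $\|e\|=\max_S e(S)$.

The first lemma is the standard envelope formula (Myerson 1981).

**Lemma 1.** *Fix a path, a bidder $i$, and the other reports. When $i$ reports $v^t$, let $\varphi(t)=U_i$ and $a(t)=\mathbb E[e(S_i)]$. Then $a$ is non-decreasing with values in $[0,\|e\|]$, and $\varphi(r)-\varphi(s)=\int_s^r a(t)\,dt$.*

*Proof.* For $s<r$, neither of the types $v^s$ and $v^r$ gains by reporting the other. Hence
$$(r-s)\,a(s)\le\varphi(r)-\varphi(s)\le(r-s)\,a(r).$$
So $a$ is non-decreasing, and summing these inequalities over finer and finer subdivisions gives the integral. ∎

Next we let one of several identical bidders move ahead. The others may lose utility, but not at first order.

**Lemma 2.** *Fix a path, a set $B$ of at least two bidders, a bidder $h\in B$, the reports outside $B$, and $s\in[1,\beta)$. There is a function $\eta_s:(s,\beta]\to[0,\|e\|]$ with $\lim_{r\downarrow s}\eta_s(r)=0$ that has the following property. If $h$ reports $v^r$ and the rest of $B$ reports $v^s$, then every $j\in B\setminus\{h\}$ has*
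$$U_j\ \ge\ g_B(v^s)-(r-s)\,\eta_s(r).$$

*Proof.* Apply Lemma 1 to $h$, with the rest of $B$ fixed at $v^s$. Then $\varphi(s)=g_B(v^s)$. Let $a(s+)$ be the right limit of $a$ at $s$, and put $\eta_s(r)=a(r)-a(s+)$. This function has the stated range and limit.

When $h$ reports $v^r$, condition (Swap) for $j$ gives
$$U_j\ \ge\ \mathbb E[v^s(S_h)]-p_h\ =\ \varphi(r)-(r-s)\,a(r).$$
By Lemma 1, $\varphi(r)\ge\varphi(s)+(r-s)\,a(s+)$. The two inequalities prove the claim. ∎

The main lemma transfers a rate of growth from the lowest member of a group to the whole group.

**Lemma 3.** *Fix a path, a set $A$ of at least two bidders, the reports outside $A$, and a number $\gamma\ge0$. Assume the following.*

> *(H) For every $i\in A$ and all reports $v^{t_j}$ of the bidders $j\in A\setminus\{i\}$, the function $t\mapsto t^{-\gamma}U_i(v^t,\mathbf v_{-i})$ is non-decreasing on $[1,\min_j t_j]$.*

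*Then $t\mapsto t^{-\gamma}g_A(v^t)$ is non-decreasing on $[1,\beta]$.*

*Proof.* We prove a stronger claim by induction on $|B|$. Let $B\subseteq A$ be nonempty, and let each $j\in A\setminus B$ report some $v^{t_j}$. Put $\tau=\min_j t_j$, with $\tau=\beta$ if $B=A$. The claim is that
$$F(t)=t^{-\gamma}g_B(v^t)$$
is non-decreasing on $[1,\tau]$. For $|B|=1$, this is (H).

Let $|B|\ge2$, choose $h\in B$, and take $1\le s<r\le\tau$. Fix the report of $h$ at $v^r$ and let $B'=B\setminus\{h\}$. The induction hypothesis applies to $B'$ on $[1,r]$. When $B'$ reports $v^r$, all of $B$ does. Therefore
$$F(r)=r^{-\gamma}g_{B'}(v^r)\ \ge\ s^{-\gamma}g_{B'}(v^s).$$
Lemma 2 bounds the right-hand side from below. As $s^{-\gamma}\le1$, we get
$$F(r)\ \ge\ F(s)-(r-s)\,\eta_s(r)\qquad\text{for all }1\le s<r\le\tau. \tag{2}$$

It remains to deduce monotonicity from (2). Fix $s_0<s_1$ in $[1,\tau]$ and $\varepsilon>0$. Let
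$$R=\{r\in[s_0,s_1]:F(r)\ge F(s_0)-\varepsilon(r-s_0)\}.$$
This set contains $s_0$. Let $r^*=\sup R$. For every $s\in R$, inequality (2) gives
$$F(r^*)\ \ge\ F(s_0)-\varepsilon(s-s_0)-\|e\|(r^*-s).$$
Letting $s$ approach $r^*$ shows that $r^*\in R$.

Suppose $r^*<s_1$. Then some $r\in(r^*,s_1]$ has $\eta_{r^*}(r)\le\varepsilon$, and (2) puts this $r$ in $R$, a contradiction. Hence $s_1\in R$. Since $\varepsilon$ was arbitrary, $F(s_1)\ge F(s_0)$. ∎

**Corollary 1.** *Fix a set $A$ of at least two bidders and the reports outside $A$. If $v\le w$ and the segment from $v$ to $w$ lies in $D$, then $g_A(v)\le g_A(w)$.*

*Proof.* Take the path with $v^1=v$, $e=w-v$ and $\beta=2$. By Lemma 1, (H) holds for $\gamma=0$. Apply Lemma 3. ∎

### 4.2 Approximation Ratio in General Markets

Call $v\in D$ *extendable* if there is an additive valuation $w\ge v$ such that the segment from $v$ to $w$ lies in $D$. In $D_m$, and in the domains of all submodular, XOS, subadditive or monotone valuations, every $v$ is extendable: take $w(S)=v(M)\,|S|$.

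**Theorem 2.** *At every profile, if $v_j$ is extendable, then every bidder $i\ne j$ pays*
$$p_i\ \ge\ \mathbb E[v_j(S_i)].$$

*Proof.* Let $A=\{i,j\}$, fix the other reports, and let $w$ be an additive valuation witnessing that $v_j$ is extendable.

Suppose first that both $i$ and $j$ report $w$. Their sets are disjoint and $w$ is additive, so (Merge) reads $U_i\ge U_i+U_j$. Thus $g_A(w)\le0$. By Corollary 1, $g_A(v_j)\le0$.

Now suppose that $j$ reports $v_j$ and that the true valuation of bidder $i$ is also $v_j$. Reporting truthfully gives her $g_A(v_j)\le0$. Reporting $v_i$ instead gives her $\mathbb E[v_j(S_i)]-p_i$, evaluated at the original profile. By truthfulness, this is at most $0$. ∎

The bound in Theorem 2 applies even when $j$ has already received everything she wants. This is the source of the welfare loss.

**Theorem 3.** *Let $D\supseteq D_m$. No truthful and stable mechanism on $D$ has approximation ratio below $\mu=\min\{n,m\}$. Hence the optimal ratio of truthful mechanisms that output a CWE is exactly $\mu$.*

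*Proof.* Fix $\delta>0$. Let bidder 1 report $u_{1+\delta}$, let bidders $2,\dots,\mu$ report $u_1$, and let all others report $u_0$. The optimal welfare is $\mu+\delta$.

The valuation $u_{1+\delta}$ is extendable, with $w(S)=(1+\delta)|S|$. For $2\le i\le\mu$, let $q_i=\Pr[S_i\neq\emptyset]$. Theorem 2 and (IR) give
$$(1+\delta)\,q_i\ \le\ p_i\ \le\ q_i ,$$
so $q_i=0$. The expected welfare is therefore at most $1+\delta$. Letting $\delta\to0$ proves the lower bound. LOT with the single lot $M$ attains it, by Theorem 1. ∎

The single lot is always sold, so the optimal ratio is also $\mu$ if the market must clear. The same profile shows a factor $\mu$ loss in revenue: the mechanism earns at most $1+\delta$, while pricing every item at $1$ gives a CWE with revenue $\mu$.

Our proof uses a continuum of valuations and exact inequalities, but the conclusion depends on neither. Call a mechanism *$\varepsilon$-truthful* and *$\varepsilon$-stable* if Definitions 2 and 3 hold up to an additive error $\varepsilon$.

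**Corollary 2.** *For all $n$, $m$ and $\delta>0$, there are $\varepsilon>0$ and a finite domain $D'\subseteq D_m$, containing $u_0$, $u_1$ and $u_{1+\delta}$, with the following property. Every $\varepsilon$-truthful and $\varepsilon$-stable mechanism on $D'$ has expected welfare below $1+2\delta$ at the profile in the proof of Theorem 3.*

*Proof.* Let $D^*$ consist of $u_0$, $u_1$ and the segment from $u_{1+\delta}$ to $w$. The proof of Theorem 3 uses only valuations in $D^*$.

Describe a mechanism on $D^*$ by giving, for each profile, a distribution over the finitely many allocations and the expected payments. Restrict these payments to $[-1,\,m(1+\delta)+1]$. For $\varepsilon\le1$, the approximate versions of (IR) and (1) impose this restriction anyway. By Tychonoff's theorem, these descriptions form a compact space.

For each finite $D'\subseteq D^*$ containing $u_0,u_1,u_{1+\delta}$ and each $\varepsilon\in(0,1]$, consider the mechanisms that are $\varepsilon$-truthful and $\varepsilon$-stable on $D'$ and have welfare at least $1+2\delta$ at the given profile. They form a closed set. If the corollary were false, all these sets would be nonempty. Any finitely many of them contain a common one, obtained by taking the union of the domains and the smallest $\varepsilon$. By compactness, some mechanism lies in all of them. It is truthful and stable on $D^*$ and has welfare at least $1+2\delta$, which contradicts the proof of Theorem 3. ∎

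### 4.3 Approximation Ratio with Bounded Demand

We now turn to $D_c$. For $c<m$ it has no nonzero additive valuation, and two identical bidders can both have positive utility. We show that a large enough group still cannot. A positive utility would have to grow faster than the valuation itself.

**Lemma 4.** *Let $D\supseteq D_c$ and $k=\lceil m/c\rceil$. If a set $A$ of $k+1$ bidders reports the same valuation $v\in D_c$, then $g_A(v)=0$, whatever the others report.*

*Proof.* Choose $\theta>0$ at least as large as the value of one item under $v$. Let $f(S)=\theta\min\{|S|,c\}$. Then $f\in D_c$ and $v\le f$. By (IR) and Corollary 1, it suffices to show that $g_A(f)\le0$.

Fix $\beta>1$ and consider the path $v^t=tf$ on $[1,\beta]$, for which $e=f$. Since $ck\ge m\ge2$, we may define
$$\gamma=\frac{ck}{ck-1}>1 .$$
We verify (H). Let $i\in A$ report $tf$, and let each of the $k$ other members $j$ report $t_jf$ with $t_j\ge t$. Summing (1) over these members gives
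$$k\,p_i\ \ge\ t\;\mathbb E\Big[\sum_{j\in A\setminus\{i\}}\big(f(S_i\cup S_j)-f(S_j)\big)\Big].$$
Whenever $S_i\neq\emptyset$, the other $k$ members hold at most $m-1<ck$ items in total. So one of them holds fewer than $c$ items, and her term in the sum is at least $\theta$. All terms are nonnegative, and $f(S_i)\le c\theta$. With $a(t)=\mathbb E[f(S_i)]$, we obtain
$$k\,p_i\ \ge\ t\,\theta\,\Pr[S_i\ne\emptyset]\ \ge\ \frac{t\,a(t)}{c}.$$
The utility $\varphi(t)=t\,a(t)-p_i$ of bidder $i$ thus satisfies
$$\varphi(t)\ \le\ \Big(1-\frac1{ck}\Big)\,t\,a(t)\ =\ \frac{t\,a(t)}{\gamma}.$$
By Lemma 1, the function $t^{-\gamma}\varphi(t)$ is Lipschitz on $[1,\min_j t_j]$. Its derivative is
$$t^{-\gamma-1}\big(t\,a(t)-\gamma\,\varphi(t)\big)\ \ge\ 0$$
almost everywhere. This proves (H).

Lemma 3 now gives $g_A(\beta f)\ge\beta^{\gamma}g_A(f)$. Expected payments are nonnegative by (1), so $g_A(\beta f)\le\beta c\theta$. Hence $g_A(f)\le\beta^{1-\gamma}c\theta$ for every $\beta>1$. Letting $\beta\to\infty$ gives $g_A(f)\le0$. ∎

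**Theorem 4.** *On $D_c$, the optimal approximation ratio $\rho$ of truthful mechanisms that output a CWE satisfies*
$$\max\Big\{1,\frac{\mu}{\lceil m/c\rceil}\Big\}\ \le\ \rho\ \le\ \max\Big\{1,\frac{\mu}{\lfloor m/c\rfloor}\Big\}.$$
*The lower bound holds for all truthful and stable mechanisms. If $c$ divides $m$, LOT is optimal. If moreover $n\ge m$, then $\rho=c$.*

*Proof.* The upper bound is Theorem 1 with lots of size $c$.

For the lower bound, let $k=\lceil m/c\rceil$. We may assume $\mu>k$. Let bidders $1,\dots,k$ report $u_{1+\delta}$, let bidders $k+1,\dots,\mu$ report $u_1$, and let all others report $u_0$. The optimal welfare is at least $\mu$.

Take $i\in\{k+1,\dots,\mu\}$ and let $q_i=\Pr[S_i\ne\emptyset]$. If her true valuation were $u_{1+\delta}$, reporting it would create a group of $k+1$ identical bidders. By Lemma 4, her utility would be $0$. She cannot gain by reporting $u_1$ instead, so $(1+\delta)q_i-p_i\le0$. Condition (IR) gives $p_i\le q_i$, and hence $q_i=0$.

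The expected welfare is therefore at most $k(1+\delta)$. Letting $\delta\to0$ completes the proof. ∎

## 5 Related Work

Stable bundle prices have mostly been studied with known valuations. Fiat and Wingarten (2009) introduced multi-envy-freeness, under which no bidder prefers a union of packages at their total price. Feldman, Gravin and Lucier (2016) defined the CWE and proved the guarantee discussed above. Feldman and Lucier (2014) and Dobzinski et al. (2015) studied the version in which every bundle must be sold. Theorem 3 shows that none of these notions admits a truthful welfare guarantee better than that of a single lot.

A second line of work combines truthfulness with envy-freeness alone, that is, with (Swap) but not (Merge). Pápai (2003) and Cohen et al. (2011) identified domains on which an efficient mechanism has both properties. Feldman and Lai (2012) showed that efficiency is impossible for bidders with different capacities. Goldberg and Hartline (2003) proved that truthful envy-free auctions for digital goods cannot earn a constant fraction of their revenue benchmark. Fleischer and Wang (2011) combined the envelope formula with envy constraints to prove a lower bound of $2-1/m$ for scheduling on $m$ related machines. These two papers are the closest to ours in method, and both concern single-parameter types. Comparing bidders at identical reports is also a standard device in axiomatic work, such as that of Ashlagi and Serizawa (2012). Our argument moves a whole group along a multi-parameter path and allows lotteries.

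Finally, particular stable auctions are known to be manipulable. Uniform-price auctions invite demand reduction (Ausubel et al. 2014), and core-selecting auctions fail when the VCG outcome is outside the core (Goeree and Lien 2016). Babaioff et al. (2014) showed that the Walrasian mechanism still has a constant price of anarchy for gross substitutes when bidders do not overbid. Its outcomes, however, are stable only for the reported valuations, so there is no conflict with our bounds.

## 6 Conclusion

We have shown that truthfulness raises the welfare cost of stable bundle prices from a factor of at most $2$ to exactly $\min\{n,m\}$, and that randomization does not help. For identical items, the cost is linear in the largest possible demand. Three questions remain. The two bounds in Theorem 4 differ by a factor of up to $2$ when $c$ does not divide $m$. We have no matching mechanism for bounded demand over distinct items. Finally, our arguments need truthfulness against every profile of the other bidders, so they leave open whether Bayesian incentive compatibility with independent priors permits a constant ratio.

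## References

Ashlagi, I.; and Serizawa, S. 2012. Characterizing Vickrey allocation rule by anonymity. *Social Choice and Welfare* 38.

Ausubel, L. M.; Cramton, P.; Pycia, M.; Rostek, M.; and Weretka, M. 2014. Demand reduction and inefficiency in multi-unit auctions. *Review of Economic Studies* 81.

Babaioff, M.; Lucier, B.; Nisan, N.; and Paes Leme, R. 2014. On the efficiency of the Walrasian mechanism. In *EC*.

Cohen, E.; Feldman, M.; Fiat, A.; Kaplan, H.; and Olonetsky, S. 2011. Truth, envy, and truthful market clearing bundle pricing. In *WINE*.

Demange, G.; and Gale, D. 1985. The strategy structure of two-sided matching markets. *Econometrica* 53.

Dobzinski, S.; Feldman, M.; Talgam-Cohen, I.; and Weinstein, O. 2015. Welfare and revenue guarantees for competitive bundling equilibrium. In *WINE*.

Feldman, M.; Gravin, N.; and Lucier, B. 2016. Combinatorial Walrasian equilibrium. *SIAM Journal on Computing* 45. Preliminary version in *STOC* 2013.

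Feldman, M.; and Lai, J. 2012. Mechanisms and impossibilities for truthful, envy-free allocations. In *SAGT*.

Feldman, M.; and Lucier, B. 2014. Clearing markets via bundles. In *SAGT*.

Fiat, A.; and Wingarten, A. 2009. Envy, multi envy, and revenue maximization. In *WINE*.

Fleischer, L.; and Wang, Z. 2011. Lower bound for envy-free and truthful makespan approximation on related machines. In *SAGT*.

Goeree, J. K.; and Lien, Y. 2016. On the impossibility of core-selecting auctions. *Theoretical Economics* 11.

Goldberg, A. V.; and Hartline, J. D. 2003. Envy-free auctions for digital goods. In *EC*.

Leonard, H. B. 1983. Elicitation of honest preferences for the assignment of individuals to positions. *Journal of Political Economy* 91.

Myerson, R. B. 1981. Optimal auction design. *Mathematics of Operations Research* 6.

Pápai, S. 2003. Groves sealed bid auctions of heterogeneous objects with fair prices. *Social Choice and Welfare* 20.

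Vickrey, W. 1961. Counterspeculation, auctions, and competitive sealed tenders. *Journal of Finance* 16.
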